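# Entanglement Length in Translation Invariant Linear Quantum Stochastic Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how far entanglement reaches in the invariant Gaussian state of a stable translation invariant network governed by linear quantum stochastic differential equations (QSDEs) with finite interaction range. For chains, we prove that there is a finite length beyond which any number of sets of nodes, of any size, are fully separable. The same length works for all rings, the nodes may have any number of modes, and the quantum covariances may be singular. The proof uses a Kalman-Yakubovich-Popov (KYP) inequality in the spatial variable. This inequality also reduces the separability of two half-infinite chains exactly to a finite-dimensional linear matrix inequality (LMI). In two dimensions the entanglement length can be infinite, although correlations decay exponentially. We determine exactly when this happens for nearest neighbour networks on the square lattice with one mode and one noise channel per node. A solvable example shows that the interaction range and the stability margin do not bound the entanglement length of a chain.

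## I. INTRODUCTION

Arrays of coupled optical or microwave resonators lose energy to their surroundings and settle into a nonequilibrium state. For a quadratic Hamiltonian and linear coupling to the fields, the dynamics are described by linear QSDEs, and this state is Gaussian. Its correlations decay exponentially but usually do not vanish. It is natural to ask whether they become purely classical beyond a finite distance.

Sichani, Vladimirov and Petersen [1] posed this question for translation invariant chains. Using the criterion of Simon [2], they obtained a frequency domain separability test for two nodes with one mode each. They deduced that two such nodes are separable when far enough apart, provided the quantum covariance matrix of a node is nonsingular. In their simulations, entanglement occurred only within the interaction range. The model was later studied on lattices of any dimension [3]. Pairs of nodes, however, do not determine the entanglement between large regions, for which even the partial transpose test is inconclusive [4].

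The range of entanglement has also been examined in harmonic chains [5] and in particular Gaussian matrix product states [6]. General results which are uniform in the size of the regions are recent. Scalet [7] proved that two half-chains are separable across a finite gap in Gibbs states of spin chains. Ferydouni, Jackson and Scalet [8] proved this for normal matrix product states. For gapped ground states in any dimension, they obtained a distance which depends on the two regions. These proofs use a ball of separable states in a finite-dimensional space, and do not cover oscillators. For Gaussian states, a simple perturbation argument suffices if the spatial spectral density is positive definite (Lemma 2 below, with a constant weight). But the spectral density of a network driven by vacuum fields can be singular, and this is the case which decides the question.

The results of this paper are as follows.

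1. Every stable chain has a finite entanglement length, valid for any number of arbitrary sets and for all rings (Theorem 1). No nondegeneracy is assumed.
2. Separability of two half-chains is equivalent to an LMI whose size does not depend on the gap (Theorem 2).
3. Theorem 1 fails in every dimension above one. For the simplest networks on the square lattice we give a necessary and sufficient condition for finite entanglement length (Theorem 3). Finite regions can be entangled at arbitrarily large distances even when coordinate half-planes are separable across a fixed strip.
4. In a nearest neighbour chain, the entanglement length can diverge logarithmically as the pumping tends to zero. We find the exact leading term (Theorem 4).

The tools for chains come from stochastic realization theory and dissipativity [9], [10]. The condition in Theorem 1 is a Gaussian counterpart of the entanglement breaking transfer operator in [8]. The two-dimensional argument uses a discrete Rellich theorem of the kind proved in [11].

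Sections II and III fix the notation and the model. Section IV constructs a spatial state-space realization, which Section V applies to chains. Section VI treats higher dimensions, Section VII contains the example, and Section VIII concludes. Two auxiliary arguments are given in the appendices.

## II. NOTATION

The transpose, conjugate transpose and Moore-Penrose inverse of a matrix are $M^{\mathrm T}$, $M^*$ and $M^+$. The order $\preccurlyeq$ is that of complex Hermitian matrices, and $\|v\|_M^2:=v^*Mv$. Quantum expectation is denoted by $\mathbf E$ and the operator adjoint by $\dagger$.

Distances in $\mathbb Z^\nu$ are measured in the $\ell^1$ norm $|\cdot|$. The Fourier transform of a sequence is $\widehat f(\theta):=\sum_x f_x\mathrm e^{ix\cdot\theta}$, with $\theta$ in the torus $\mathbb T^\nu$. A scalar function on $\mathbb T^\nu$ acts on sequences by multiplying their Fourier transforms. We write $\|f\|$ for the $\ell^2$ norm and $(f,f'):=\sum_x f_xf'_x$ for the bilinear pairing, with respect to which even functions act symmetrically. Positive constants $c,c'$ may change from line to line.

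## III. NETWORK MODEL AND SEPARABILITY

Following [1], [3], each node $j\in\mathbb Z^\nu$ carries a vector $X_j$ of $2n$ self-adjoint variables. They satisfy $[X_j,X_k^{\mathrm T}]=2i\delta_{jk}\Theta$, with $\Theta$ real, antisymmetric and nonsingular, and evolve by

$$
\mathrm dX_j=\sum_{|\ell|\le d}A_\ell X_{j-\ell}\,\mathrm dt+B\,\mathrm dW_j,\qquad
A_\ell:=2\Theta R_\ell-\tfrac12\delta_{\ell0}BJB^{\mathrm T}\Theta^{-1}. \tag{1}
$$

Here $B$ and $R_\ell=R_{-\ell}^{\mathrm T}$ are real, and $J:=I_m\otimes\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. The $W_j$ are independent vacuum quantum Wiener processes with Itô matrix $I+iJ$.

We assume throughout that the network is *stable*: $\mathcal A(\theta):=\sum_\ell A_\ell\mathrm e^{i\ell\cdot\theta}$ is Hurwitz for all $\theta$. The invariant state is then Gaussian with zero mean. Its covariances $\mathbf E(X_jX_k^{\mathrm T})=S_{j-k}$ are the Fourier coefficients of the solution $\mathcal S(\theta)\succcurlyeq0$ of

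$$
\mathcal A\mathcal S+\mathcal S\mathcal A^*+B(I+iJ)B^{\mathrm T}=0. \tag{2}
$$

On a ring of $N$ nodes the covariances are $\sum_{s\in\mathbb Z}S_{j-k+sN}$, and similarly on finite tori. Since $\mathcal A\Theta+\Theta\mathcal A^*+BJB^{\mathrm T}=0$, we have

$$
\mathcal S=\mathcal P+i\Theta,\qquad S_\ell=P_\ell+i\delta_{\ell0}\Theta, \tag{3}
$$

where the Fourier coefficients $P_\ell=P_{-\ell}^{\mathrm T}$ of $\mathcal P$ are real. For a finite set $U$, write $S_U:=(S_{j-k})_{j,k\in U}=P_U+i\Theta_U$.

Disjoint finite sets $U_1,\dots,U_r$ are *separable* if their joint reduced state is a mixture of product states $\rho_1\otimes\dots\otimes\rho_r$. Infinite sets are separable if all their finite subsets are. The *entanglement length* $L_*$ is the least integer $L\ge0$ such that any sets at pairwise distances greater than $L$ are separable. If there is no such integer, $L_*=\infty$.

**Lemma 1** (Werner and Wolf [4]). *Finite sets $U_1,\dots,U_r$ with union $U$ are separable if there are real symmetric matrices $V_s$ with*

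$$
V_s+i\Theta_{U_s}\succcurlyeq0,\qquad P_U\succcurlyeq V_1\oplus\dots\oplus V_r. \tag{4}
$$

*For $r=2$, this condition is also necessary.*

Sufficiency holds for every $r$ because the state is then a random displacement of the Gaussian product state with covariances $V_s$.

For $r=2$, let $P_{12}$ be the cross-covariance block and put $D_s:=P_{U_s}-V_s$. Then (4) is equivalent to the existence of real symmetric $D_1,D_2$ with

$$
D_s\preccurlyeq S_{U_s},\qquad \begin{bmatrix}D_1&P_{12}\\P_{12}^{\mathrm T}&D_2\end{bmatrix}\succcurlyeq0. \tag{5}
$$

Since $D_1$ is real, (5) implies the following inequality of Hillery-Zubairy type [12] for all complex vectors $u_1,u_2$:

$$
|u_1^{\mathrm T}P_{12}u_2|^2\le(u_1^*S_{U_1}u_1)(u_2^*S_{U_2}u_2). \tag{6}
$$

**Lemma 2.** *Let $w\ge0$ be an even scalar trigonometric polynomial with $\mathcal S\succcurlyeq wI$. Let $\widetilde{\mathcal P}$ be a continuous Hermitian function with real Fourier coefficients such that $\|\mathcal P-\widetilde{\mathcal P}\|\le w/2$ pointwise. Denote by $T_\ell$ the Fourier coefficients of $\mathcal T:=\widetilde{\mathcal P}-wI/2$. Then any sets are separable if $T_{j-k}=0$ whenever $j$ and $k$ belong to different sets.*

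*Proof.* We have $\mathcal T\preccurlyeq\mathcal P$ and $\mathcal T+i\Theta\succcurlyeq\mathcal S-wI\succcurlyeq0$. Hence $V_s:=(T_{j-k})_{j,k\in U_s}$ satisfy (4). ∎

## IV. SPATIAL STATE-SPACE REALIZATION

Let $\nu=1$. By (2), $\mathcal P$ is a rational function of $\mathrm e^{i\theta}$ without poles on the unit circle. Therefore there is a minimal real realization

$$
P_\ell=CF^{\ell-1}G,\qquad \ell\ge1, \tag{7}
$$

where $F$ has order $p$ and spectral radius less than one. If $p=0$, the state is a product state, so we assume $p\ge1$.

For a finitely supported $\mathbb C^{2n}$-valued sequence $f$ on an interval $\mathcal I=[a,b]$, put

$$
\|f\|_S^2:=\sum_{j,k}f_j^*S_{j-k}f_k,\qquad
\xi(f):=\sum_jF^{b-j}Gf_j,\qquad
\eta(f):=\sum_j(F^{\mathrm T})^{j-a}C^{\mathrm T}f_j .
$$

We allow $a=-\infty$ in $\xi$ and $b=+\infty$ in $\eta$. If $f'$ lives on an interval to the right of $\mathcal I$, with $L$ nodes in between, then

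$$
\sum_{j,k}f_j'^*S_{j-k}f_k=\eta(f')^*F^L\xi(f). \tag{8}
$$

By minimality, $\xi$ and $\eta$ map onto $\mathbb C^p$ when the interval has at least $p$ nodes. We can thus define Hermitian matrices $Q_\pm\succcurlyeq0$ by

$$
\|v\|_{Q_-}^2:=\inf_{\xi(f)=v}\|f\|_S^2,\qquad \|v\|_{Q_+}^2:=\inf_{\eta(f)=v}\|f\|_S^2, \tag{9}
$$

where $f$ lives on a left and a right half-chain, respectively. Consider the KYP inequality for a complex Hermitian matrix $\Pi$:

$$
\begin{bmatrix}\Pi-F\Pi F^{\mathrm T}&G-F\Pi C^{\mathrm T}\\G^{\mathrm T}-C\Pi F^{\mathrm T}&S_0-C\Pi C^{\mathrm T}\end{bmatrix}\succcurlyeq0. \tag{10}
$$

The next lemma is classical [9], [10]. We prove it because our data are complex and may be singular.

**Lemma 3.** *The matrices $Q_\pm$ are positive definite, and $Q_-^{-1}$ and $Q_+$ are the least and greatest solutions of (10). For any solution $\Pi$, any $v\in\mathbb C^p$ and any $f$ on a finite interval $\mathcal I$,*

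$$
\|(F^{\mathrm T})^{|\mathcal I|}v+\eta(f)\|_\Pi^2\le\|v\|_\Pi^2+2\,\mathrm{Re}(v^*\xi(f))+\|f\|_S^2. \tag{11}
$$

*Proof.* Inequality (10) says that, for all $v,u$,

$$
\|F^{\mathrm T}v+C^{\mathrm T}u\|_\Pi^2\le\|v\|_\Pi^2+2\,\mathrm{Re}(v^*Gu)+u^*S_0u. \tag{12}
$$

Summing (12) along the recursion $v_j=F^{\mathrm T}v_{j+1}+C^{\mathrm T}f_j$, with $v_{b+1}=v$, and using (7) gives (11). The Cauchy-Schwarz inequality and (8) with $L=0$ give $|v'^*v|\le\|v'\|_{Q_+}\|v\|_{Q_-}$. Hence $Q_\pm\succ0$.

Take $f$ on $[1,\infty)$ with $\eta(f)=v$, and append the value $u$ at node $0$. The new sequence has $\eta=F^{\mathrm T}v+C^{\mathrm T}u$ and squared $S$-norm $\|f\|_S^2+2\,\mathrm{Re}(v^*Gu)+u^*S_0u$. The infimum over $f$ yields (12) for $Q_+$.

Next, with $f$ on $(-\infty,0]$,

$$
-\|v\|_{Q_-^{-1}}^2=\inf_f\big(\|f\|_S^2+2\,\mathrm{Re}(v^*\xi(f))\big).
$$

If $f_0=u$ and $f'$ is the part of $f$ on $(-\infty,-1]$, the expression being minimized equals

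$$
u^*S_0u+2\,\mathrm{Re}(v^*Gu)+\|f'\|_S^2+2\,\mathrm{Re}\big((F^{\mathrm T}v+C^{\mathrm T}u)^*\xi(f')\big).
$$

The infimum over $f'$ yields (12) for $Q_-^{-1}$.

Finally, any solution satisfies $\Pi\succcurlyeq F\Pi F^{\mathrm T}$, so $\Pi\succcurlyeq0$. Setting $v=0$ in (11) gives $\Pi\preccurlyeq Q_+$. Dropping the left-hand side of (11) and minimizing over $f$ gives $\Pi\succcurlyeq Q_-^{-1}$. ∎

In particular, $Q_-^{-1}$ and $Q_+$ can be found by minimizing and maximizing $\mathrm{Tr}\,\Pi$ subject to (10).

## V. ENTANGLEMENT LENGTH OF A CHAIN

**Theorem 1.** *Consider any stable chain (1). Suppose a solution $\Pi$ of (10), a real symmetric matrix $K$ and an integer $L\ge0$ satisfy*

$$
F^LK(F^L)^{\mathrm T}\preccurlyeq\Pi\preccurlyeq K. \tag{13}
$$

*Then any sets at pairwise distances greater than $L$ are separable, in the infinite chain and on every ring. For every solution $\Pi$, condition (13) holds with $K=\Pi+\overline\Pi$ as soon as*

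$$
2\|\Pi\|\,\|\Pi^{-1}\|\,\|F^L\|^2\le1. \tag{14}
$$

*In particular, $L_*<\infty$.*

*Proof.* The last two assertions follow from Lemma 3 and $F^L\to0$.

List the nodes of the given finite sets in increasing order. Replace each maximal run of nodes from the same set by the interval which it spans. Separability survives discarding nodes and merging parties. It therefore suffices to treat intervals $\mathcal I_1<\dots<\mathcal I_r$, where $\mathcal I_s$ is preceded by a gap of $L_s\ge L$ nodes (any $L_1\ge L$ will do). Let $\xi_s,\eta_s$ be the maps associated with $\mathcal I_s$.

Since $F\Pi F^{\mathrm T}\preccurlyeq\Pi$, the real matrix $K_s:=F^{L_s}K(F^{L_s})^{\mathrm T}$ satisfies $K_s\preccurlyeq\Pi\preccurlyeq K$. By (11), the Hermitian form

$$
\|v\|_K^2+2\,\mathrm{Re}(v^*\xi_s(f))+f^*S_{\mathcal I_s}f-\|(F^{\mathrm T})^{|\mathcal I_s|}v+\eta_s(f)\|_{K_s}^2
$$

in $(v,f)$ is nonnegative. Its only non-real coefficient is $i\Theta_{\mathcal I_s}$, so its matrix is

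$$
\begin{bmatrix}\Delta&E\\E^{\mathrm T}&Y+i\Theta_{\mathcal I_s}\end{bmatrix}\succcurlyeq0
$$

with real $\Delta,E,Y$. Put $V_s:=Y-E^{\mathrm T}\Delta^+E$. The Schur complement lemma gives $V_s+i\Theta_{\mathcal I_s}\succcurlyeq0$. It also shows that the matrix stays positive semi-definite when its lower right block is replaced by $Y-V_s=E^{\mathrm T}\Delta^+E$. Thus

$$
\|(F^{\mathrm T})^{|\mathcal I_s|}v+\eta_s(f)\|_{K_s}^2\le\|v\|_K^2+2\,\mathrm{Re}(v^*\xi_s(f))+f^*(P_{\mathcal I_s}-V_s)f. \tag{15}
$$

Now let $f=(f^1,\dots,f^r)$ be a vector on the union $U$ of the intervals. Define

$$
v_r:=0,\qquad v_{s-1}:=(F^{\mathrm T})^{L_s}\big((F^{\mathrm T})^{|\mathcal I_s|}v_s+\eta_s(f^s)\big).
$$

For $(v,f)=(v_s,f^s)$, the left-hand side of (15) equals $\|v_{s-1}\|_K^2$. By (8), $v_s^*\xi_s(f^s)$ is the sum of the cross-covariance terms between $f^s$ and $f^{s+1},\dots,f^r$. Summation over $s$ telescopes to

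$$
f^*(P_U-V_1\oplus\dots\oplus V_r)f\ge\|v_0\|_K^2\ge0.
$$

This is (4).

On a ring, form the arcs in cyclic order and lift them to a periodic family of intervals in $\mathbb Z$. The matrices $V_s$ depend only on $|\mathcal I_s|$ and $L_s$, so they are periodic. Apply the last inequality to $T$ periods of a periodic vector $f$, divide by $T$, and let $T\to\infty$. Since $P_\ell$ is summable, the limit is (4) for the ring covariances. ∎

For two half-chains, the same matrices give an exact criterion.

**Theorem 2.** *The half-chains $(-\infty,0]$ and $[L+1,\infty)$ are separable if and only if there are real symmetric $(p\times p)$-matrices $K_\pm$ such that*

$$
K_-\preccurlyeq Q_-,\qquad K_+\preccurlyeq Q_+,\qquad
\begin{bmatrix}K_-&(F^L)^{\mathrm T}\\F^L&K_+\end{bmatrix}\succcurlyeq0. \tag{16}
$$

*Proof.* It suffices to consider the two intervals of $T\ge p$ nodes adjacent to the gap, for all $T$. If (16) holds, let $D_1,D_2$ be the real matrices of the forms $\|\xi(f)\|_{K_-}^2$ and $\|\eta(f')\|_{K_+}^2$. They satisfy (5) by (8) and (9).

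Conversely, separability provides $D_1,D_2$ as in (5), so that

$$
f^*D_1f+2\,\mathrm{Re}\big(\eta(f')^*F^L\xi(f)\big)+f'^*D_2f'\ge0.
$$

Minimize $f^*D_1f$ with $\xi(f)$ fixed, and $f'^*D_2f'$ with $\eta(f')$ fixed. This produces real matrices $K_\pm^{(T)}$ which satisfy the last inequality in (16). Moreover, $0\preccurlyeq K_\pm^{(T)}\preccurlyeq Q_\pm^{(T)}$, where $Q_\pm^{(T)}$ are defined by (9) on intervals of $T$ nodes. These matrices decrease to $Q_\pm$. Any limit point of $(K_-^{(T)},K_+^{(T)})$ therefore satisfies (16). ∎

Criterion (16) tests separability itself, so it also detects bound entanglement. Both theorems use only (3), (7) and $\mathcal S\succcurlyeq0$. They consequently apply to every translation invariant Gaussian state of a chain with a bounded rational spectral density, including the noncritical Gaussian matrix product states of [13].

## VI. NETWORKS ON HIGHER DIMENSIONAL LATTICES

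Let $n=m=d=1$, and normalize $\Theta=J$. Then $\mathrm{Re}\,\mathrm{Tr}\,\mathcal A=-\det B$, so stability requires $\det B=:2\gamma>0$. The symplectic change $X_j\mapsto\sqrt{2\gamma}B^{-1}X_j$ at each node does not affect separability and makes $B=\sqrt{2\gamma}I$. For the annihilation operators $a_j:=(X_{j1}+iX_{j2})/2$, equation (1) becomes

$$
\mathrm da=-(\gamma a+i\omega a+iga^\dagger)\,\mathrm dt+\sqrt{2\gamma}\,\mathrm db,
$$

where the adjoint is taken entrywise and $b$ consists of vacuum annihilation processes. The dispersion $\omega(\theta)$ is real, and the pair creation amplitude $g(\theta)$ is even.

The odd part of $\omega$ adds an imaginary scalar matrix to $\mathcal A$, which cancels in (2). We discard it and write

$$
\omega=\omega_0+\sum_{s=1}^\nu\omega_s\cos\theta_s,\qquad g=g_0+\sum_{s=1}^\nu g_s\cos\theta_s,\qquad \omega_s\in\mathbb R,\quad g_s\in\mathbb C.
$$

Stability is equivalent to $\chi:=\omega^2+\gamma^2-|g|^2>0$. Put $q:=\omega-i\gamma$ and $h:=1/q$.

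Let $\alpha,\beta$ be the Fourier transforms of $\alpha_{j-k}:=\mathbf E(a_j^\dagger a_k)$ and $\beta_{j-k}:=\mathbf E(a_ja_k)$. Equation (2) reduces to $2q\beta=-g(1+2\alpha)$ and $\gamma\alpha=-\mathrm{Im}(\overline g\beta)$. Hence

$$
\alpha=\frac{|g|^2}{2\chi},\qquad
\beta=-\frac{g(\omega+i\gamma)}{2\chi}=-\frac{gh}{2}-|g|^2\frac{gh}{2\chi}. \tag{17}
$$

Since $\det\mathcal S=|g|^2/\chi$ and $\mathrm{Tr}\,\mathcal S=2(\omega^2+\gamma^2)/\chi$, we have

$$
\mathcal P=(1+2\alpha)I+2\begin{bmatrix}\mathrm{Re}\,\beta&\mathrm{Im}\,\beta\\\mathrm{Im}\,\beta&-\mathrm{Re}\,\beta\end{bmatrix},\qquad
\mathcal S\succcurlyeq\frac{|g|^2}{2(\omega^2+\gamma^2)}I. \tag{18}
$$

The spectral density is singular exactly on $Z:=\{\theta\in\mathbb T^\nu:g(\theta)=0\}$. If $g\equiv0$, the invariant state is the vacuum.

**Theorem 3.** *Consider a stable network with $n=m=d=1$ and $g\not\equiv0$.*

*(i) If $\omega$ is constant on $Z$, or $Z$ is empty, then $L_*<\infty$.*

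*(ii) Suppose $\omega$ is not constant on $Z$, and either $\nu=2$ or $g$ is real. Then, for every $L$, there are two finite entangled sets at a distance greater than $L$. They are also entangled on all sufficiently large tori.*

*(iii) If $g$ is real and $g_1\ne0$, the half-spaces $\{x_1\le0\}$ and $\{x_1>L\}$ are separable for all large $L$.*

Parts (i) and (ii) classify all these networks on the square lattice.

*Proof of (i) and (iii).* In case (i), let $\omega_*$ be the value of $\omega$ on $Z$, or any real number if $Z$ is empty. Both $\omega$ and $g$ are affine functions of $(\cos\theta_1,\dots,\cos\theta_\nu)\in[-1,1]^\nu$. By Hoffman's bound [14], the distance from a point of this cube to the zero set of $g$ in the cube, when that set is nonempty, is at most $c|g|$. So $|\omega-\omega_*|\le c|g|$, which is also clear for empty $Z$.

In case (iii), put $\omega_*:=\omega-(\omega_1/g_1)g$. This function is independent of $\theta_1$ and satisfies the same bound.

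With $h_*:=1/(\omega_*-i\gamma)$, equation (17) gives

$$
\beta=-\frac{gh_*}{2}+\frac{g(\omega-\omega_*)h_*}{2}\,h-\frac{|g|^2}{2}\,\frac{gh}{\chi}.
$$

Replace the factors $h$ and $gh/\chi$ in this formula, and $1/\chi$ in $\alpha$, by Fejér means of high order. The resulting errors are at most $\varepsilon|g|^2$, with $\varepsilon$ arbitrarily small. By (18), Lemma 2 applies with $w=c|g|^2$. The function $\mathcal T$ is a trigonometric polynomial in case (i), and a trigonometric polynomial in $\theta_1$ in case (iii). ∎

*Proof of (ii).* If $\nu=2$, the affine function $g$ vanishes at two different points of the square, so its real and imaginary parts are proportional. A phase rotation of the $a_j$ then makes $g$ real. We fix $L$, suppose that (6) holds for all pairs of finite sets at a distance greater than $L$, and derive a contradiction. This suffices, since a strict violation of (6) persists on large tori.

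*Step 1: a necessary inequality.* Apply (6) to $\sum f_xa_x$ and $\sum f'_xa_x$. By (17), it gives $|(f,\beta f')|\le c\|gf\|\,\|gf'\|$. The last term of (17) obeys such a bound by itself. Therefore

$$
|(hf,gf')|\le c\|gf\|\,\|gf'\| \tag{19}
$$

for all finitely supported $f,f'$ with supports at a distance greater than $L$. By Appendix A, we may assume $\nu=2$. There are two cases.

*Case A: $g_1g_2=0$.* We may assume $g_2=0\ne g_1$. Put $\Gamma:=\{x:x_2=0\}$.

*Case B: $g_1g_2\ne0$.* As $\omega$ is not constant on $Z$, the affine equations $g=q=0$ have a unique complex solution $(\cos\theta_1^\circ,\cos\theta_2^\circ)$. Neither component is real, since otherwise both would be real and $q\ne0$. Exchanging the axes if necessary, choose $\theta^\circ$ with

$$
\mathrm{Im}\,\theta_1^\circ\ge|\mathrm{Im}\,\theta_2^\circ|>0.
$$

The changes $a_x\mapsto(-1)^{x_s}a_x$ shift $\theta_s$ by $\pi$. They allow us to write $g=0$ as

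$$
\cos\theta_2=\lambda\cos\theta_1+\mu,\qquad\lambda>0,\quad\mu\ge0,\quad\mu-\lambda<1. \tag{20}
$$

The last inequality holds because the line meets the square in more than one point. Put $\Gamma:=\{x:x_1\ge|x_2|\}$.

*Step 2: a density argument.* Let $f$ have finite support at a distance greater than $L$ from $\Gamma$. Let $V$ be the set of all nodes at a distance greater than $L$ from that support. Then $V$ contains $\Gamma$ and has a finite complement.

We claim that the unit sequence $\delta_0$ is an $\ell^2$ limit of sequences $gf'$, with $f'$ finitely supported in $V$. By duality, we must show that $\phi_0=0$ whenever $\phi\in\ell^2$ and $g\phi=0$ on $V$.

In Case A, $g$ acts within the row $\Gamma$ and is nonzero almost everywhere, so $\phi=0$ on $\Gamma$.

In Case B, $\phi$ has finite support by Appendix B. Suppose $\phi$ does not vanish on $\Gamma$. Choose $x\in\Gamma$ with $\phi_x\ne0$ and $x_1$ maximal. The node $x':=x+(1,0)$ and its three neighbours other than $x$ lie in $\Gamma$ and have larger first coordinates. Hence $(g\phi)_{x'}=g_1\phi_x/2\ne0$, which is impossible. This proves the claim.

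Now (19) gives $|(hf)_0|\le c\|gf\|$, with $c$ independent of $f$. By the Riesz representation theorem, there is a $t\in\ell^2$ such that $(hf)_0=(t,gf)$ for all these $f$. Thus

$$
\psi:=h\delta_0-gt\in\ell^2\quad\text{is supported within distance }L\text{ of }\Gamma. \tag{21}
$$

*Step 3: restriction to $Z$.* For $\frac12\le\sigma\le1$, write $t_x^\sigma:=\sigma^{|x|}t_x$, and similarly for other sequences. For $\sigma<1$,

$$
\|(gt)^\sigma-g\,t^\sigma\|_{\ell^1}\le c(1-\sigma)\|t^\sigma\|_{\ell^1}.
$$

In two dimensions the Cauchy-Schwarz inequality bounds the right-hand side by $c'\|t\|$, uniformly in $\sigma$. That side tends to zero as $\sigma\to1$ for finitely supported $t$, and hence for every $t\in\ell^2$. The Fourier transform of $g\,t^\sigma$ vanishes on $Z$, and $h\delta_0\in\ell^1$. Consequently,

$$
\widehat{\psi^\sigma}\to h\quad\text{uniformly on }Z\text{ as }\sigma\to1. \tag{22}
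$$

*Step 4: straight zero sets.* In Case A, $Z$ contains a line $\theta_1=\mathrm{const}$, and $\psi$ is supported in $|x_2|\le L$. By (22), $h$ is a trigonometric polynomial on this line.

In Case B with $(\lambda,\mu)=(1,0)$, $Z$ contains the line $\theta_1=\theta_2$, and $\psi$ is supported in $x_1+x_2\ge-L$. On this line $h$ is even and has no harmonics below $-L$. It is again a trigonometric polynomial.

In both situations, the restriction of $q$ to the line is an even trigonometric polynomial whose reciprocal is also a trigonometric polynomial. It is therefore constant. Then $\omega$ is constant on $Z$, a contradiction.

*Step 5: analytic continuation.* There remains Case B with $(\lambda,\mu)\ne(1,0)$. Let $\theta_1=\tau+iy_1$, where $y_1>0$ and $\tau$ ranges over the interval $(0,\pi)$ or $(-\pi,0)$ which contains $\mathrm{Re}\,\theta_1^\circ$ modulo $2\pi$. Define $\cos\theta_2$ by (20), and put $y_2:=|\mathrm{Im}\,\theta_2|>0$. Along this curve $q$ is an entire function of $\theta_1$ which vanishes at $\theta_1^\circ$.

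The point $\cos\theta_2$ lies on the ellipse with semi-axes $\cosh y_2$ and $\sinh y_2$. Thus $y_2<y_1$ if and only if $\mathcal E<1$, where

$$
\mathcal E(\tau,y_1):=\frac{(\mathrm{Re}\cos\theta_2)^2}{\cosh^2y_1}+\frac{(\mathrm{Im}\cos\theta_2)^2}{\sinh^2y_1}
=\lambda^2+\frac{2\lambda\mu\cos\tau}{\cosh y_1}+\frac{\mu^2}{\cosh^2y_1}. \tag{23}
$$

Let $\mathcal D$ be the part of the half-strip where $\mathcal E<1$. We need two properties of this domain.

First, $\mathcal E\le1$ at $\theta_1^\circ$, and equality is possible only if $\mu>0$. For small $\varepsilon>0$, move $\theta_1^\circ$ horizontally by $\varepsilon$ in the direction of increasing $|\tau|$. The resulting point has $1-\mathcal E\ge c\varepsilon$. The middle expression in (23) equals $1$ when $y_1$ is replaced by $y_2$ in the denominators. The mean value theorem therefore gives

$$
y_1-y_2\ge c'\varepsilon\quad\text{at these points.} \tag{24}
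$$

In particular, $\mathcal D$ is nonempty.

Second, the section of $\mathcal D$ at height $y_1$ is an interval ending at $|\tau|=\pi$. It is nonempty exactly when $|\lambda-\mu/\cosh y_1|<1$. The quantity $\lambda-\mu/\cosh y_1$ is nondecreasing in $y_1$ and exceeds $-1$ at $y_1=0$. Hence $\mathcal D$ is connected, and $\mathcal E(\tau_0,0)<1$ for some $\tau_0$ in our interval.

This last inequality reads $\cos^2\theta_2+\lambda^2\sin^2\tau_0<1$. So, near $\tau_0$, a branch of $\theta_2$ is analytic, is real for real $\theta_1$, and satisfies $|\mathrm d\theta_2/\mathrm d\theta_1|<1$. It follows that $y_1-y_2\ge cy_1$ on an upper half-disc $\mathcal H$ with centre $\tau_0$ and small radius $\varrho$. The diameter of $\mathcal H$ corresponds to points of $Z$.

Now consider

$$
\Psi_\sigma(\theta_1):=\sum_x\psi_x^\sigma\,\mathrm e^{ix_1\theta_1}\cos(x_2\theta_2).
$$

Each $\cos(x_2\theta_2)$ is a polynomial in $\cos\theta_1$ of modulus at most $\mathrm e^{|x_2|y_2}$. By (21), the sum is over $x_1\ge|x_2|-L$. The Cauchy-Schwarz inequality and two geometric series show that $\Psi_\sigma$ is holomorphic in $\mathcal D$, with

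$$
|\Psi_\sigma|\le\frac{c}{\sqrt{y_1(y_1-y_2)}} \tag{25}
$$

on bounded subsets of $\mathcal D$, uniformly in $\sigma\le1$. Also, $\Psi_\sigma\to\Psi_1$ pointwise in $\mathcal D$. For $\sigma<1$, the function $\Psi_\sigma$ is continuous on the closure of $\mathcal H$.

On the diameter of $\mathcal H$, $\Psi_\sigma$ is the average of $\widehat{\psi^\sigma}(\theta_1,\pm\theta_2)$. By (22), the functions

$$
\big((\theta_1-\tau_0)^2-\varrho^2\big)\,(q\Psi_\sigma-1)
$$

tend to zero uniformly there. On the semicircle, the first factor has modulus $2\varrho y_1$, so (25) bounds these functions uniformly in $\sigma$. By the two-constants theorem, they tend to zero inside $\mathcal H$. Hence $q\Psi_1=1$ in $\mathcal H$, and therefore throughout the connected domain $\mathcal D$.

At the points in (24), however, $|q|\le c\varepsilon$, whereas (25) gives $|\Psi_1|\le c\varepsilon^{-1/2}$. Letting $\varepsilon\to0$ yields a contradiction. ∎

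For real $g$ on the square lattice, the entanglement length is infinite on the open set of stable parameters with $|g_0|<|g_1|+|g_2|$ and $g_1\omega_2\ne g_2\omega_1$. One instance is

$$
\omega=\cos\theta_1,\qquad g=\epsilon(1+\cos\theta_1+\cos\theta_2),\qquad 0<\epsilon<\gamma/3.
$$

Its covariances decay exponentially, and by (iii) any sufficiently wide horizontal or vertical strip separates it. Nevertheless, suitably shaped finite regions are entangled at arbitrarily large distances.

## VII. ILLUSTRATIVE EXAMPLE

Consider the chain of Section VI with $\omega=\cos\theta$ and constant $g=\epsilon\in(0,\gamma)$. Its interaction range is $1$ and its stability margin is $\gamma-\epsilon$. Put

$$
\gamma_\epsilon:=\sqrt{\gamma^2-\epsilon^2},\qquad \zeta:=\sqrt{1+\gamma_\epsilon^2}-\gamma_\epsilon=\mathrm e^{-\operatorname{arsinh}\gamma_\epsilon}.
$$

**Theorem 4.** *Two nodes at distance $\ell\ge1$ are entangled whenever $\zeta^\ell>\epsilon/\gamma_\epsilon$. For fixed $\gamma$,*

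$$
L_*=\frac{\ln(1/\epsilon)}{\operatorname{arsinh}\gamma}+O(1)\qquad\text{as }\epsilon\to0.
$$

*Proof.* The Fourier coefficients of $h_\pm:=1/(\cos\theta\mp i\gamma_\epsilon)$ have modulus $\zeta^{|\ell|}/\sqrt{1+\gamma_\epsilon^2}$. By (17),

$$
\alpha=\frac{\epsilon^2(h_+-h_-)}{4i\gamma_\epsilon},\qquad
\beta=-\frac\epsilon4\Big(\big(1+\tfrac{\gamma}{\gamma_\epsilon}\big)h_++\big(1-\tfrac{\gamma}{\gamma_\epsilon}\big)h_-\Big).
$$

Also, $\alpha_0=\epsilon^2/(2\gamma_\epsilon\sqrt{1+\gamma_\epsilon^2})$. Therefore

$$
|\alpha_\ell|\le\alpha_0\zeta^{|\ell|},\qquad
\frac{\gamma_\epsilon}{\epsilon}\,\alpha_0\zeta^{|\ell|}\le|\beta_\ell|\le\frac{\gamma}{\epsilon}\,\alpha_0\zeta^{|\ell|}.
$$

By (6), separable nodes satisfy $|\beta_\ell|\le\alpha_0$. This proves the first assertion and a lower bound on $L_*$.

For the upper bound, use Lemma 2 with the constant weight $w=\epsilon^2/(2(1+\gamma^2))$. Let $\widetilde{\mathcal P}$ be the Fourier sum of $\mathcal P$ of order $L$. The error is at most $c\epsilon\zeta^L$, which is below $w/2$ once $\zeta^L\le c'\epsilon$. The two bounds match up to $O(1)$, because $\ln(1/\zeta)=\operatorname{arsinh}\gamma+O(\epsilon^2)$. ∎

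For example, $\gamma_\epsilon=3/4$ and $\epsilon=10^{-3}$ give $\zeta=1/2$, so all pairs of nodes up to distance $9$ are entangled. The confinement of entanglement to the interaction range, observed in the simulations of [1], is thus not a general property. A similar divergence near a product state is known for spin chains at a factorizing field [15].

## VIII. CONCLUSION

Every stable translation invariant chain of linear quantum stochastic systems has a finite entanglement length, uniformly in the number and size of the regions and in the length of the ring. A spatial KYP inequality bounds this length and decides the separability of half-chains exactly. In higher dimensions the length can be infinite. For the simplest networks on the square lattice, this happens precisely when the pair creation amplitude is not identically zero and the dispersion varies on its zero set. The corresponding classification for longer interaction ranges, for several modes per node, and for complex pair amplitudes in dimension three or more remains open.

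## APPENDIX

### A. Reduction to Two Dimensions

Let $\nu\ge3$ and let $g$ be real. Inequality (19) is inherited by the restrictions of $g$ and $h$ to any slice on which all but two of the variables $\theta_s$ are fixed. To see this, take $f,f'$ on $\mathbb Z^2$. Multiply them, respectively, by a normalized plane wave on a large box in the other directions and by its complex conjugate. As the box grows, the resulting Fejér kernels concentrate on the slice. Here we use that $g$ and $h$ are even in each variable.

We need a slice on which $g\not\equiv0$ and $\omega$ is not constant on the zero set of $g$. Regard $g=0$ as a hyperplane in the coordinates $\cos\theta_s$.

If this hyperplane meets the open cube, choose $s,s'$ with $g_s\omega_{s'}\ne g_{s'}\omega_s$. Such indices exist because $\omega$ is not constant on $Z$. Take the $(s,s')$-slice through an interior zero.

Otherwise, the hyperplane cuts out a face of the cube, and there are indices with $g_s\ne0$, $g_{s'}=0$ and $\omega_{s'}\ne0$. Take the $(s,s')$-slice through a point of this face.

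### B. A Rellich Type Lemma

The following elementary statement is a version of the theorem in [11].

**Lemma 4.** *Let $g$ be as in Case B, with zero set (20). If $\phi\in\ell^2(\mathbb Z^2)$ and $g\phi$ has finite support, then $\phi$ has finite support.*

*Proof.* As a Laurent polynomial in $\mathrm e^{i\theta_2}$, the function $g$ has leading and trailing coefficients $g_2/2\ne0$. Division with remainder gives

$$
g\widehat\phi=gu+r_0(\theta_1)+r_1(\theta_1)\mathrm e^{i\theta_2}
$$

with trigonometric polynomials $u,r_0,r_1$. For almost every $\theta_1$, the function $(r_0+r_1\mathrm e^{i\theta_2})/g$ is square integrable in $\theta_2$.

By (20), there is an interval of $\theta_1$ on which $g(\theta_1,\cdot)$ has two distinct zeros on the circle. The numerator must vanish at both, so $r_0=r_1=0$ almost everywhere on this interval. Hence $r_0\equiv r_1\equiv0$ and $\widehat\phi=u$. ∎
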